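# A short proof of convergence of the Monge–Ampère flow on almost Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chu's theorem that the parabolic Monge–Ampère equation on a compact almost Hermitian manifold has a solution for all time, which converges smoothly after normalization. A single application of the maximum principle bounds both the gradient and the real Hessian. At the maximum point we extend the extremal direction to a vector field that is holomorphic to first order and whose length offsets the weight in the test function. The third-order terms then complete to one square.

## 1. Introduction

Let $(M,\omega,J)$ be a compact connected almost Hermitian manifold of real dimension $2n$, with Riemannian metric $g$. Write $\sqrt{-1}\partial\bar\partial f=\frac12(dJdf)^{(1,1)}$. Given smooth real functions $F$ and $\varphi_0$ with $\omega+\sqrt{-1}\partial\bar\partial\varphi_0>0$, consider

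$$
\varphi_t=\log\frac{(\omega+\sqrt{-1}\partial\bar\partial\varphi)^n}{\omega^n}-F,\qquad
\omega+\sqrt{-1}\partial\bar\partial\varphi>0,\qquad \varphi(\cdot,0)=\varphi_0 .
\tag{1}
$$

**Theorem 1** (Chu [Chu, Theorem 1.1]).

1. *Problem (1) has a unique smooth solution on $M\times[0,\infty)$.*
2. *As $t\to\infty$, the normalization $\tilde\varphi=\varphi-\int_M\varphi\,\omega^n\big/\int_M\omega^n$ converges in $C^\infty(M)$, exponentially fast, to a function $\tilde\varphi_\infty$. For some $b\in\mathbb R$,*
$$
(\omega+\sqrt{-1}\partial\bar\partial\tilde\varphi_\infty)^n=e^{F+b}\omega^n,\qquad \omega+\sqrt{-1}\partial\bar\partial\tilde\varphi_\infty>0 .
\tag{2}
$$
*This is the only $b$ for which (2) is solvable, and the solution is unique up to an additive constant.*

In [Chu] the volume is tacitly taken to be one. Subtracting $\sup\tilde\varphi_\infty$ gives the unique solution of (2) with supremum zero.

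### Previous proofs

The theorem is due to Cao [Cao] for Kähler manifolds and to Gill [G] for Hermitian manifolds. The elliptic equation (2) for general $J$ was solved by Chu, Tosatti and Weinkove [CTW].

The main difficulty is the second-order estimate. For non-integrable $J$, the usual computation for the complex Hessian produces third-order terms that it cannot absorb. Pliś [P] proposed bounding the real Hessian directly. The authors of [CTW] report an error in his interior estimate and replace it by an argument they call "substantially more intricate". Chu adapts that argument, and his proof has four main parts:

- a gradient estimate;
- a maximum principle for the largest eigenvalue of a perturbed real Hessian, using the formulas for the first and second derivatives of that eigenvalue;
- an analysis of the third-order terms in three cases, the last of which needs a splitting of the indices and the four lemmas [CTW, Lemmas 5.5–5.8];
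- a Li–Yau Harnack inequality, used for convergence.

The later Hessian estimates on almost Hermitian manifolds that we know of, such as [Z] and [CHZ], treat more general equations by the same largest-eigenvalue method.

### What is new

The new contribution is the proof of Proposition 3, which replaces the first three parts above by one computation. It needs no prior gradient bound, no perturbation or differentiation of eigenvalues, and no division into cases.

The idea is easiest to see in $\mathbb C^n$. Suppose that a weight $e^\psi g$ touches the Hessian from above, at the origin and in the direction $V$. Let $\ell$ be the complex linear function with $2\operatorname{Re}\ell=d\psi(0)$, and extend $V$ to the holomorphic field $\xi=e^{-\ell}V$. Then $\log|\xi|^2$ is pluriharmonic and cancels the gradient of $\psi$. So the bad term $|\partial\psi|^2$, which the case analysis is designed to control, does not arise when we differentiate $e^\psi|\xi|^2$. Differentiating the equation along a holomorphic field costs very little.

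An almost complex manifold may have no holomorphic vector fields, even locally. However, the argument needs only the 1-jet of one at a single point, and such a jet always exists.

We also replace the Li–Yau inequality by a routine compactness argument. No estimate from [Chu] or [CTW] is assumed. In particular, taking $\varphi_0=0$ gives a new proof of the existence theorem of [CTW].

### Sources of the ideas

Holomorphic changes of variables were used for second derivative estimates in domains of $\mathbb C^n$ by Bedford–Taylor [BT] and Błocki [B1], and recently by Gao–Ma–Yu–Zhang [GMYZ]. The freedom to choose the derivative of the direction of differentiation underlies Krylov's quasiderivative method (see [Zh], [DS]) and Andrews's tensor maximum principle [A]. Pliś [P] makes the extremal direction commute with a frame at one point, which is the case $d\psi=0$ of our choice (8).

The weight $e^{-Au}$ is taken from [CTW]. The oscillation bound is the argument of Błocki [B2] and Székelyhidi [S], as adapted in [CTW]; we include its proof. Deducing convergence from the decay of $\operatorname{osc}\varphi_t$ follows [Cao].

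## 2. Standard tools and notation

We use short-time existence for smooth parabolic equations, the weak and strong maximum principles, and interior Schauder estimates (see [GT], [L]). We also use the following two classical facts.

**(WH) Weak Harnack inequality.** Let $\mathcal P$ be a fixed linear second-order elliptic operator on $M$, with smooth coefficients and no zeroth-order term. If $f\ge0$ and $\mathcal Pf\le K$, where $K\geq 0$, then $\int_Mf\,\omega^n\le C_{\mathcal P}(\min f+K)$. This is [GT, Theorem 8.18] with exponent $1$, applied along finitely many chains of overlapping balls.

**(EK) Evans–Krylov estimate** ([K]; see also [W]). Let $f$ be a smooth solution of
$$f_t=\inf_\sigma\,(\mathcal P_\sigma f+c_\sigma)$$
in a Euclidean cylinder $B_r\times(-r^2,0]$. Here the $\mathcal P_\sigma$ are linear second-order operators with leading coefficient matrices at least $K^{-1}I$. Assume that their coefficients and the functions $c_\sigma$ are independent of $t$ and bounded by $K$ in $C^2(B_r)$, and that $|f|,|Df|,|D^2f|,|f_t|\le K$. Then $f$ is bounded in $C^{2+\alpha,1+\alpha/2}(B_{r/2}\times(-r^2/4,0])$. The exponent $\alpha\in(0,1)$ and the bound depend only on $K$, $r$ and the dimension.

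**The equation in coordinates.** Let $e_1,\dots,e_n$ be a local unitary frame of $T^{1,0}M$. In real local coordinates we regard vector fields as $\mathbb C^{2n}$-valued functions. We write $D$ for coordinate derivatives and $\nabla$ for the Levi-Civita connection, and we extend $g$, $Df$ and $D^2f$ complex-multilinearly. Cartan's formula for $d(\bar\partial f)$ gives

$$
H_{i\bar j}f:=(\partial\bar\partial f)(e_i,\bar e_j)=e_i\bar e_jf-[e_i,\bar e_j]^{0,1}f=D^2f(e_i,\bar e_j)+Df(\tau_{i\bar j}),
\tag{3}
$$

where the smooth vector-valued functions $\tau_{i\bar j}$ do not depend on $f$.

We use $g$-normal coordinates on balls of a fixed radius. Our frames are obtained from finitely many fixed local frames by constant unitary matrices. Thus $e_i$, $\tau_{i\bar j}$, $g_{\alpha\beta}$ and their derivatives are bounded independently of the centre of the chart.

Let $\varphi$ solve (1) on a maximal interval $[0,T)$, and put $h_{i\bar j}=\delta_{ij}+H_{i\bar j}\varphi$. The equation and its linearization are

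$$
\varphi_t=\log\det h-F,\qquad Lf=\operatorname{tr}(h^{-1}Hf)-f_t .
$$

In Sections 3 and 4, the constants $C$ and those implicit in $O(\cdot)$ depend only on $(M,\omega,J)$, $F$ and $\varphi_0$.

## 3. The oscillation bound

Differentiating the equation in $t$ gives $L\varphi_t=0$. By the maximum principle,

$$
|\varphi_t|\le C,\qquad\text{and hence}\qquad C^{-1}\le\det h\le C .
\tag{4}
$$

**Lemma 2.** *We have $\operatorname{osc}_M\varphi(\cdot,t)\le C$ for all $t<T$.*

*Proof.* Fix $t$, and let $f=\varphi-\min_M\varphi$. Take a coordinate ball centred at a zero of $f$, rescaled to be the unit ball $B$. For small $\varepsilon>0$, put

$$
\rho=f+\varepsilon|x|^2,\qquad \Sigma=\{x\in B:\ |D\rho|<\varepsilon,\ D^2\rho\ge0,\ f\le\varepsilon\}.
$$

If $|q|<\varepsilon$, the function $\rho-q\cdot x$ vanishes at $0$ and is positive on $\partial B$. It therefore has an interior minimum point, which lies in $\Sigma$ and satisfies $D\rho=q$. Hence $D\rho(\Sigma)\supset B_\varepsilon$.

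On $\Sigma$ we have $|Df|\le3\varepsilon$, so (3) gives $h_{i\bar j}=\delta_{ij}+D^2\rho(e_i,\bar e_j)+O(\varepsilon)$. Fix $\varepsilon$ so small that, on $\Sigma$,
$$h\ge\tfrac12I+\big(D^2\rho(e_i,\bar e_j)\big)\ge\tfrac12I .$$
Since $\det h\le C$, it follows that $h\le CI$. Thus $\operatorname{tr}_gD^2\rho=2\sum_iD^2\rho(e_i,\bar e_i)\le C$, and so $0\le D^2\rho\le CI$ on $\Sigma$. By the area formula,
$$|B_\varepsilon|\le\int_\Sigma\det D^2\rho\le C|\Sigma| .$$

On the other hand, $\sum_iH_{i\bar i}(\max f-f)=n-\operatorname{tr}h\le n$. By (WH),
$$(\max f-\varepsilon)\,|\Sigma|\le C\int_M(\max f-f)\,\omega^n\le C .$$
Therefore $\max f\le C$. ∎

Put $u=\tilde\varphi-C_0$, where $C_0$ is the bound in Lemma 2. Then $u$ has the same spatial derivatives as $\varphi$, and

$$
-C\le u\le0,\qquad Lu=n-\operatorname{tr}h^{-1}-u_t\le C-\operatorname{tr}h^{-1}.
\tag{5}
$$

## 4. The gradient and Hessian bound

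**Proposition 3.** *We have $|du|+|\nabla^2u|\le C$ on $M\times[0,T)$.*

*Proof.* Put
$$W=\nabla^2u+du\otimes du .$$
Since $\operatorname{tr}h>0$, formula (3) gives $\Delta_g u\ge-C(1+|du|)$. Suppose that $W\le\Lambda g$ at some point, with $\Lambda\ge1$. Taking the trace gives $|du|^2\le C\Lambda$. The eigenvalues of $\nabla^2u$ are at most $\Lambda$, and their sum is at least $-C\Lambda$. So at that point

$$
|du|^2+|\nabla^2u|\le C\Lambda .
\tag{6}
$$

It therefore suffices to bound $W$ from above.

**Step 1. The maximum point.** Let $E=e^{-Au}$, where $A\ge1$ will be chosen in Step 5. The constants $C$ and $O(\cdot)$ do not depend on $A$, while constants $C_A$ may. By (5), $1\le E\le C_A$.

Fix $T'<T$. Let $Q$ be the maximum of $e^{E}\,W(V,V)$ over all unit tangent vectors $V$ and all $t\in[0,T']$. Suppose it is attained at $V\in T_pM$ and time $t_0$, and set $\Lambda=W(V,V)$. It is enough to prove $\Lambda\le C_A$, so we may assume $t_0>0$ and $\Lambda\ge1$. With $\psi=\log Q-E$, we have

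$$
W\le e^\psi g\ \text{ on }M\times[0,T'],\qquad W(V,V)=e^\psi=\Lambda\ \text{ at }(p,t_0).
$$

In particular, (6) holds at $(p,t_0)$.

Take normal coordinates at $p$ with $V=\partial/\partial x^1$, and let a prime denote $\partial/\partial x^1$. Choose the frame so that $h^{-1}=\operatorname{diag}(a_1,\dots,a_n)$ at $(p,t_0)$. All derivatives below are evaluated at this point. For a real function $f$, write $f_i=e_if$ and $|\partial f|_h^2=\sum_ia_i|f_i|^2$. Set

$$
\mathcal F=\sum_ia_i,\qquad R=\sum_ia_i\,(1+|\psi_i|).
$$

By (4) and the arithmetic–geometric mean inequality, $R\ge\mathcal F\ge C^{-1}$. For real functions $f$ and $k$, the product rule reads

$$
L(fk)=fLk+kLf+2\operatorname{Re}\sum_ia_if_i\overline{k_i}.
\tag{7}
$$

**Step 2. The vector field.** Let
$$Z=\tfrac12(V-\sqrt{-1}JV)=\sum_jz_je_j(p),$$
so that $g(V,Z)=g(Z,\bar Z)=\frac12$. Near $p$, choose a real, time-independent vector field $\xi$ whose components satisfy, at $(p,t_0)$,

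$$
\xi=V,\qquad e_i\xi=P_i:=e_i'-\psi_iZ,\qquad L\xi=0 .
\tag{8}
$$

Such a field exists. The vectors $\operatorname{Re}e_i$, $\operatorname{Im}e_i$ form a real basis, so the first two conditions determine an affine $\mathbb R^{2n}$-valued function. Since $L|x|^2=2\mathcal F>0$, adding $|x|^2$ times a suitable constant vector gives the third.

(The middle condition says that $[\xi,e_i]=\psi_iZ$ at $p$. These brackets have type $(1,0)$, so the Lie derivative of $J$ along $\xi$ vanishes at $p$.)

Put $v=du(\xi)$ and $w=\nabla^2u(\xi,\xi)$. The function $w+v^2-e^\psi|\xi|_g^2$ is nonpositive for $t\le t_0$ and vanishes at $(p,t_0)$. Hence

$$
Lw+L(v^2)\le L\big(e^\psi|\xi|_g^2\big).
\tag{9}
$$

We first compute the right side. Since $Dg(p)=0$,

$$
\begin{aligned}
(|\xi|_g^2)_i&=2g(V,P_i)=-\psi_i+O(1),\\
L|\xi|_g^2&=2\sum_ia_i\,g(P_i,\bar P_i)+O(\mathcal F)=|\partial\psi|_h^2+O(R).
\end{aligned}
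$$

Also $Le^\psi=\Lambda(L\psi+|\partial\psi|_h^2)$. When we apply (7), the term $\Lambda|\partial\psi|_h^2$ has total coefficient $1+1-2=0$. Thus

$$
L\big(e^\psi|\xi|_g^2\big)=\Lambda L\psi+O(\Lambda R).
\tag{10}
$$

**Step 3. Differentiating the equation.** By (6), $Du=O(\sqrt\Lambda)$ and $D^2u=O(\Lambda)$. Differentiating $h_{j\bar i}=\delta_{ij}+D^2u(e_j,\bar e_i)+Du(\tau_{j\bar i})$ gives

$$
\begin{aligned}
h_{i\bar i}'&=H_{i\bar i}u'+2\operatorname{Re}D^2u(e_i',\bar e_i)+O(\sqrt\Lambda),\\
h_{i\bar i}''&=H_{i\bar i}u''+4\operatorname{Re}D^2u'(e_i',\bar e_i)+O(\Lambda).
\end{aligned}
$$

The same formula for $h_{j\bar i}$ and its first derivative, multiplied by $z_j$ and summed over $j$, give

$$
D^2u(Z,\bar e_i)=\frac{z_i}{a_i}+O(\sqrt\Lambda),\qquad
D^2u'(Z,\bar e_i)=\sum_jz_jh_{j\bar i}'+O(\Lambda).
\tag{11}
$$

Differentiating the flow equation gives
$$
u_t'=\sum_ia_ih_{i\bar i}'-F',\qquad u_t''=\sum_ia_ih_{i\bar i}''-\sum_{i,j}a_ia_j|h_{i\bar j}'|^2-F''.
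$$
Therefore

$$
Lu'=-2\operatorname{Re}\sum_ia_iD^2u(e_i',\bar e_i)+O(\sqrt\Lambda\,\mathcal F),
\tag{12}
$$

$$
Lu''=\sum_{i,j}a_ia_j|h_{i\bar j}'|^2-4\operatorname{Re}\sum_ia_iD^2u'(e_i',\bar e_i)+O(\Lambda\mathcal F).
\tag{13}
$$

**Step 4. The left side of (9).** The summand $e_i'$ of $P_i$ was chosen to cancel the terms containing $e_i'$ in (12) and (13). Applying (7) and (8) to $v=\xi^\alpha D_\alpha u$, and then using (12) and (11), we get

$$
\begin{aligned}
Lv&=Lu'+2\operatorname{Re}\sum_ia_iD^2u(P_i,\bar e_i)\\
&=-2\operatorname{Re}\sum_ia_i\psi_iD^2u(Z,\bar e_i)+O(\sqrt\Lambda\,\mathcal F)\\
&=-V\psi+O(\sqrt\Lambda\,R).
\end{aligned}
$$

Since $v=O(\sqrt\Lambda)$ and $R\ge C^{-1}$, it follows that

$$
L(v^2)=2|\partial v|_h^2+2vLv\ge2|\partial v|_h^2-|d\psi|^2-C\Lambda R .
\tag{14}
$$

Next, $w=D^2u(\xi,\xi)-\Gamma_{\alpha\beta}^\gamma\,\xi^\alpha\xi^\beta D_\gamma u$. The Christoffel symbols vanish at $p$, and $e_i(\xi^\alpha\xi^\beta D_\gamma u)=O(\Lambda(1+|\psi_i|))$. So by (7), the Christoffel term contributes $O(\Lambda R)$ to $Lw$. Hence

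$$
Lw=Lu''+4\operatorname{Re}\sum_ia_iD^2u'(P_i,\bar e_i)+2\sum_ia_iD^2u(P_i,\bar P_i)+O(\Lambda R).
$$

Here $D^2u(P_i,\bar P_i)=|\psi_i|^2D^2u(Z,\bar Z)+O(\Lambda(1+|\psi_i|))$. Inserting (13) and then (11) gives

$$
\begin{aligned}
Lw={}&\sum_{i,j}\Big(a_ia_j|h_{i\bar j}'|^2-4\operatorname{Re}\big(a_i\psi_iz_jh_{j\bar i}'\big)+2\frac{a_i}{a_j}|\psi_i|^2|z_j|^2\Big)\\
&+O\big(\sqrt\Lambda\,|\partial\psi|_h^2+\Lambda R\big).
\end{aligned}
$$

Define matrices $X$ and $Y$ by
$$X_{ij}=\sqrt{a_ia_j}\;h_{i\bar j}',\qquad Y_{ij}=\sqrt{a_i/a_j}\;\psi_iz_j .$$
Then $X$ is Hermitian, and $\operatorname{tr}(Y^2)=(\sum_iz_i\psi_i)^2=(Z\psi)^2$. In the Hilbert–Schmidt norm, the double sum above equals

$$
|X|^2-4\operatorname{Re}\operatorname{tr}(XY)+2|Y|^2=|X-Y-Y^*|^2-2\operatorname{Re}\big((Z\psi)^2\big)\ge-|d\psi|^2 .
$$

This disposes of all third derivatives of $u$, and we obtain

$$
Lw\ge-|d\psi|^2-C\sqrt\Lambda\,|\partial\psi|_h^2-C\Lambda R .
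\tag{15}
$$

**Step 5. Conclusion.** Substitute (10), (14) and (15) into (9), and divide by $\Lambda$. For a constant $C_1$ independent of $A$,

$$
-L\psi+\frac{2|\partial v|_h^2}{\Lambda}\le C_1R+\frac{C_1|\partial\psi|_h^2}{\sqrt\Lambda}+\frac{2|d\psi|^2}{\Lambda}.
\tag{16}
$$

Now $d\psi=AE\,du$, and by (5),

$$
-L\psi=A^2E\,|\partial u|_h^2-AE\,Lu\ge A^2E\,|\partial u|_h^2+AE\,\mathcal F-C_A .
$$

We may assume $\sqrt\Lambda\ge4C_1E$, since otherwise $\Lambda\le C_A$ already. The three terms on the right of (16) then satisfy

$$
\begin{aligned}
C_1R&\le\tfrac14A^2E\,|\partial u|_h^2+(C_1+C_1^2)E\,\mathcal F,\\
C_1|\partial\psi|_h^2/\sqrt\Lambda&\le\tfrac14A^2E\,|\partial u|_h^2,\\
2|d\psi|^2/\Lambda&\le C_A .
\end{aligned}
$$

The first line uses $C_1A|u_i|\le\frac14A^2|u_i|^2+C_1^2$, and the last uses (6). Choosing $A=1+C_1+C_1^2$, we find

$$
\mathcal F+|\partial u|_h^2+\frac{|\partial v|_h^2}{\Lambda}\le C_A .
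\tag{17}
$$

In particular $a_i\le C_A$ for all $i$. Since $\prod_ia_i\ge C^{-1}$ by (4), also $a_i\ge C_A^{-1}$. So (17) gives $|du|\le C_A$ and $|dv|\le C_A\sqrt\Lambda$, and then (8) gives $|D\xi|\le C_A$. Finally, $v'=u''+Du(\xi')$, so

$$
\Lambda=u''+(u')^2=v'-Du(\xi')+(u')^2\le C_A\sqrt\Lambda+C_A .
$$

Hence $\Lambda\le C_A$. This bound does not depend on $T'$, which proves the proposition. ∎

## 5. Proof of Theorem 1

**Higher derivatives.** Proposition 3 and (4) give $C^{-1}I\le h\le CI$. For a positive Hermitian matrix $\sigma$, apply $\log s\le s-1$ to the eigenvalues of $\sigma h$. This gives $\log\det h\le\operatorname{tr}(\sigma h)-\log\det\sigma-n$, with equality for $\sigma=h^{-1}$. So in each chart

$$
\varphi_t=\min_{C^{-1}I\le\sigma\le CI}\big\{\operatorname{tr}(\sigma H\varphi)+\operatorname{tr}\sigma-\log\det\sigma-n-F\big\}.
$$

By (3), this equation has the form required in (EK).

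Let $\delta=\min(1,T/2)$. For $(x_1,t_1)\in M\times[\delta,T)$, apply (EK) to $\varphi-\varphi(x_1,t_1)$ on a cylinder of fixed size with top centre $(x_1,t_1)$. The required bounds hold by (4) and Proposition 3. We obtain uniform parabolic Hölder bounds for $D\varphi$ and $D^2\varphi$, and hence for the coefficients of $L$. Differentiating the equation and applying the Schauder estimates repeatedly, we conclude that every space-time derivative of $\varphi$ of positive order is bounded on $M\times[\delta,T)$.

**Long-time existence.** If $T<\infty$, these bounds show that $\varphi$ extends smoothly to $t=T$, with $h\ge C^{-1}I$. Short-time existence then continues the solution beyond $T$, a contradiction. So $T=\infty$.

**Convergence.** Let $m_-(t)$ and $m_+(t)$ be the minimum and maximum of $\varphi_t(\cdot,t)$, and put $\theta=m_+-m_-$. Since $L\varphi_t=0$, the intervals $[m_-(t),m_+(t)]$ are nested. We claim that there is $\kappa<1$ such that

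$$
\theta(s+1)\le\kappa\,\theta(s)\qquad\text{for all }s\ge1 .
$$

If not, there are $s_k\ge1$ with $\theta(s_k)>0$ and $\theta(s_k+1)/\theta(s_k)\to1$. The functions

$$
f_k(x,t)=\frac{\varphi_t(x,s_k+t)-m_-(s_k)}{\theta(s_k)},\qquad (x,t)\in M\times[0,1],
$$

take values in $[0,1]$ and solve time translates of $Lf=0$. These equations are uniformly parabolic, with coefficients bounded in $C^\infty$. By the Schauder estimates, a subsequence converges smoothly on $M\times[\frac12,1]$. The limit $f$ solves a uniformly parabolic linear equation without zeroth-order term. It satisfies $0\le f\le1$, and $f(\cdot,1)$ takes both values $0$ and $1$. This contradicts the strong maximum principle and proves the claim.

Thus $\theta$ decays exponentially, and $\varphi_t$ converges uniformly to the common point $b$ of the nested intervals. Since $|\tilde\varphi_t|\le\theta$, the function $\tilde\varphi$ converges uniformly, at an exponential rate, to a limit $\tilde\varphi_\infty$. Interpolation with the higher derivative bounds gives exponential convergence in every $C^k(M)$. Letting $t\to\infty$ in (1), and using $h\ge C^{-1}I$, gives (2).

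**Uniqueness.** Let $\phi_1,\phi_2$ be functions whose matrices $h_k=I+H\phi_k$ are positive. Then

$$
\log\det h_1-\log\det h_2=\mathcal P(\phi_1-\phi_2),\qquad
\mathcal Pf=\int_0^1\operatorname{tr}\big((sh_1+(1-s)h_2)^{-1}Hf\big)\,ds .
$$

The operator $\mathcal P$ is elliptic and has no zeroth-order term.

If $\phi_1$ and $\phi_2$ both solve (1), their difference solves $f_t=\mathcal Pf$ with zero initial value, so it vanishes.

If they solve (2) with constants $b_1$ and $b_2$, then $\mathcal P(\phi_1-\phi_2)=b_1-b_2$. Evaluating at a maximum and at a minimum of $\phi_1-\phi_2$ gives $b_1=b_2$. The strong maximum principle then shows that $\phi_1-\phi_2$ is constant. ∎
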